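\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\less}{\lambda_{\mathrm{ess}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hypocoercivity from a spectral gap alone]
{Convergence to equilibrium for collisional kinetic models under a spectral gap assumption only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
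We prove that a linear kinetic equation in the torus, with a self-adjoint collision operator, relaxes exponentially fast in $L^2$ to a finite dimensional space of equilibria if and only if the collision operator has a finite dimensional kernel and a spectral gap. The structure and mixing assumptions of Mouhot and Neumann are removed, and nothing is assumed on the regularity, moments or symmetries of the collision invariants. The rate is explicit. We characterize the best rate up to a universal factor, and we compute the essential growth bound exactly. Exponential relaxation is then extended to all bounded Lipschitz domains, all dissipative boundary conditions and all bounded force fields. The proofs rest on a regularized mixed term and on a Korn inequality valid for any finite family of collision invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long-time behaviour of the semi-group generated by $T=L-v\cdot\nabla_x$, where $L$ is a collision operator acting on the velocity variable. A spectral gap of $L$ is necessary for exponential relaxation, as one sees on data independent of $x$. We show that it is sufficient, we determine the resulting rate, and we show that the conclusion survives in general geometries.

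\subsection{The problem and its motivation}

Mouhot and Neumann \cite[Theorem 1.1]{MN} proved exponential decay in $H^1$ on the torus under three assumptions:
\begin{itemize}
\item[{\bf H1}] a splitting $L=K-\Lambda$, with $\Lambda$ coercive in $L^2_v$ and, up to a lower order term, in $H^1_v$;
\item[{\bf H2}] a regularizing property of $K$;
\item[{\bf H3}] coercivity of $L$ off a finite dimensional kernel.
\end{itemize}
Their proof uses the mixed term $\ip{\nabla_xh}{\nabla_vh}$ of Villani \cite{Vi}.

Later methods work in $L^2$ and use instead the structure of the kernel. The abstract theorem of Dolbeault, Mouhot and Schmeiser \cite{DMS}, which follows H\'erau \cite{He}, requires local equilibria to carry no macroscopic flux. It also requires bounds on auxiliary operators. The invariants of the Boltzmann equation are treated through their moment equations, by Kawashima \cite{Ka} and Duan \cite{Du} among others. Roschkowski and Gernandt \cite{RG} recently showed, for general dissipations, how to transfer a decay estimate from the lowest Fourier mode to the higher ones, the first estimate being an assumption.

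For bounded domains, after the work of Guo \cite{Guo}, the closest result is that of Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT}. It is constructive, and it covers the Boltzmann invariants (or mass alone), $W^{3,\infty}$ boundaries, and Maxwell reflection with a Lipschitz accommodation coefficient. Large smooth potentials were treated for the Boltzmann invariants in \cite{Kim,CDHMMS}. Collision rates vanishing on part of the domain were treated in \cite{HL,DHHM}, when mass is the only invariant. To our knowledge, none of the available results applies to an arbitrary kernel, even in the torus.

We use two tools. The first is a bounded, smoothing version of the mixed term. It plays the role of Kawashima's compensating function, and it is built as a positive commutator in the manner of Mourre \cite{Mo}. The second is a space-time inequality. Such inequalities were introduced for the Fokker--Planck equation in \cite{AAMN}, and were combined with Bogovskii's operator in \cite{DHHM}. We obtain one for any finite dimensional kernel, from a determinant identity and the classical strategy of Smith \cite{Sm} for Korn-type inequalities.

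\subsection{The models}\label{ss:models}

Hilbert spaces are complex, and scalar products are linear in the first argument. Unlabelled norms are $L^2$ norms or the corresponding operator norms. We first consider
\begin{equation}\label{eq}
\partial_th+v\cdot\nabla_xh=Lh,\qquad x\in(\R/2\pi\ell\mathbb Z)^N,\quad v\in\R^N,
\end{equation}
where $L$ is self-adjoint and non-positive on $L^2_v$. Let $\s(h,g)=\ip{(-L)^{1/2}h}{(-L)^{1/2}g}$ be its form and $\s(h)=\s(h,h)$. The form domain $\Q$ carries the norm $\|h\|_\Lambda^2=\|h\|^2+\s(h)$. For functions of $(x,v)$ these quantities are integrated in $x$. Let $\Pi$ be the orthogonal projection on the kernel $N(L)$, and let $\Pi_gh$ be the average of $\Pi h$ in $x$. We set
\[
\lambda=\inf\{\s(h):h\perp N(L),\ \|h\|=1\},\qquad
\less=\inf\sigma_{\rm ess}(-L)\in[0,\infty].
\]

\begin{itemize}
\item[{\bf A0.}] (\underline{Test functions}) $C_c^\infty(\R^N)\subset\Q$.
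\item[{\bf A1.}] (\underline{Spectral gap}) $\dim N(L)<\infty$ and $\lambda>0$.
\end{itemize}

Assumption {\bf A0} gives \eqref{eq} a meaning in the sense of distributions. Assumption {\bf A1} is {\bf H3} for the plain $L^2_v$ norm.

Let $\D=\{\psi\in\Q:|v|\psi\in L^2_v\}$. We define $T=\bigoplus T_k$ on the Fourier modes $k\in\ell^{-1}\mathbb Z^N$. Here $T_0=L$, and $T_k$ is any generator of a contraction semi-group on $L^2_v$ such that $D(T_k)\subset\Q$ and
\begin{equation}\label{real}
\re\ip{T_kh}{h}\le-\s(h),\qquad
\ip{T_kh}{\psi}=-\s(h,\psi)-i\ip{h}{(k\cdot v)\psi}
\end{equation}
for $h\in D(T_k)$ and $\psi\in\D$. Such operators always exist (Lemma~\ref{lem:exist}). Two statements below use the following further assumptions.

\begin{itemize}
\item[{\bf U.}] (\underline{Uniqueness}) For each $k\in\R^N$, the only $h\in\Q$ such that $\ip h\psi+\s(h,\psi)+i\ip h{(k\cdot v)\psi}=0$ for all $\psi\in\D$ is $h=0$.
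\item[{\bf R.}] (\underline{Regularity in velocity}) $e^{tL}$ is a strongly continuous semi-group on $H^1_v$, and there are $a,A>0$ such that, on the domain of its generator,
\[
\re\ip{\nabla_vLg}{\nabla_vg}\le-a\|\nabla_vg\|_\Lambda^2+A\|g\|^2_\Lambda .
\]
\end{itemize}

Next we describe the general geometry. Let $\Omega\subset\R^N$ be a bounded Lipschitz domain (open and connected) and let $F\in L^\infty(\Omega;\R^N)$. Let $(L_x)_{x\in\overline\Omega}$ be a measurable family of non-positive self-adjoint operators, with forms $\s_x$ and kernel projections $\Pi_x$. We consider
\begin{equation}\label{eqF}
\partial_th+v\cdot\nabla_xh+F(x)\cdot\nabla_vh=L_xh,\qquad x\in\Omega .
\end{equation}

\begin{itemize}
\item[{\bf A2.}] (\underline{Uniformity in $x$}) The $L_x$ satisfy {\bf A0}--{\bf A1} with a common lower bound $\lambda>0$ on their gaps. Moreover $\sup_x\s_x(\psi)<\infty$ for each $\psi\in C_c^\infty$, and $x\mapsto\Pi_x$ is norm continuous.
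\end{itemize}

A \emph{realization} of \eqref{eqF} is a generator $T$ of a contraction semi-group on $L^2(\Omega\times\R^N)$ such that
\begin{equation}\label{realF}
\re\ip{Th}h\le-\s(h),\qquad
\ip{Th}\psi=-\s(h,\psi)+\ip h{v\cdot\nabla_x\psi+F\cdot\nabla_v\psi}
\end{equation}
for $h\in D(T)$ and $\psi\in C_c^\infty(\Omega)\otimes C_c^\infty(\R^N)$, where $\s=\int_\Omega\s_x\ud x$. The boundary condition is only asked not to increase the $L^2$ norm. By Lemma~\ref{lem:exist}, every boundary condition making the transport operator dissipative has a realization. This includes specular, bounce-back, absorbing and Maxwell conditions, the last with any measurable accommodation coefficient. It also includes periodic conditions on a cube.

\subsection{Main results}

We begin with the torus.

\begin{theorem}\label{th:T}
Assume {\bf A0}.

{\rm(i)} The semi-group $e^{tT}$ converges in norm to an operator of finite rank, as $t\to\infty$, if and only if {\bf A1} holds. In that case
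\[
\|e^{tT}(1-\Pi_g)\|\le\frac32\,e^{-\tau t},\qquad
\tau=\min\Big\{\frac\lambda{12},\frac1{24\,m\,\ell^2}\Big\}.
\]
Here $m<\infty$ is given by \eqref{m}, with $P=\Pi$, $\mu=\lambda$, $\delta=1/4$. More precisely, for an explicit Hilbert norm $\|\cdot\|_*$ equivalent to the $L^2$ norm,
\begin{equation}\label{coer}
\forall\,h\in D(T),\qquad
\re\ip{Th}h_*\le-\frac14\s(h)-\frac{3\tau}2\|h-\Pi_gh\|^2 .
\end{equation}

{\rm(ii)} Assume also {\bf A1}, {\bf U} and {\bf R}. Then $e^{tT}$ is strongly continuous on $H^1_{x,v}$, and $\|e^{tT}(1-\Pi_g)\|_{H^1}\le Ce^{-\tau't}$ for all $0<\tau'<\min\{a,\tau\}$, with $C$ explicit. For an explicit Hilbert norm $\mathcal H^1$ equivalent to the $H^1$ norm, and for regular $h$ with $\Pi_gh=0$,
\[
\re\ip{Th}h_{\mathcal H^1}\le-\frac a2\big(\|h\|_\Lambda^2+\|\nabla_{x,v}h\|_\Lambda^2\big).
\]
\end{theorem}

\Remarks

1. The constant $m$ involves $L$ only through $\lambda$ and the values of $\s$ on smooth compactly supported functions built from $N(L)$. If $L$ is bounded then $m\le8R^2\|L\|$, where $R$ is any number such that $\|{\bf 1}_{|D_v|>R}\,\Pi\|\le1/32$.

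2. Under {\bf H1}--{\bf H3} our norm $\Lambda$ is equivalent to that of \cite{MN}, and the inequality in {\bf R} follows by taking $\delta$ small in {\bf H2}. So (ii) recovers the conclusion of \cite[Theorem 1.1]{MN} from a condition on the spatially homogeneous equation. Without {\bf R}, the semi-group need not preserve $H^1$ (Subsection~\ref{ss:relax}).

\medskip

Our second result concerns the optimal rate. Let $\tau_T$ be the supremum of the $\tau$ for which $e^{\tau t}\|e^{tT}(1-\Pi_g)\|$ is bounded. For $\mu>0$ we write $\|f\|_{-\mu}^2=\ip{(\mu-L)^{-1}f}f$. Let $\mu_*$ be the supremum of the $\mu\in(0,\lambda]$ such that
\begin{equation}\label{var}
\mu\|h\|^2\le\s(h)+\|(k\cdot v-\sigma)h\|_{-\mu}^2
\end{equation}
for all $h\in\D$, $\sigma\in\R$ and non-zero $k\in\ell^{-1}\mathbb Z^N$. We set $\mu_*=0$ if there is no such $\mu$.

\begin{theorem}\label{th:opt}
{\rm(i)} Assume {\bf A0}--{\bf A1}. The essential growth bound of $e^{tT}$ equals $-\less$. For $\mu<\less$, the spectrum of $T$ in $\{\re z\ge-\mu\}$ consists of finitely many eigenvalues of finite multiplicity, and
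\[
\tau_T=\min\big\{\less,\ \inf\{-\re z: z\ne0\text{ is an eigenvalue of }T\}\big\}.
\]
Moreover $\tau_T\le\lambda$, and $\tau_T\to\lambda$ as $\ell\to0$. If $\lambda<\less$, then for each $\eta>0$ there is an explicit $\ell_0>0$ such that
\[
\forall\,\ell\le\ell_0,\quad\forall\,t\ge0,\qquad
e^{-\lambda t}\le\|e^{tT}(1-\Pi_g)\|\le(1+\eta)e^{-\lambda t}.
\]

{\rm(ii)} Assume only {\bf A0} and {\bf U}; the kernel may have infinite dimension. Then
\[
\|e^{tT}(1-\Pi_g)\|\le e^{\pi/2-\mu_*t/4}.
\]
Conversely, any bound $\|e^{tT}(1-\Pi_g)\|\le Ce^{-\tau t}$ with $\tau>0$ implies $\tau\le3C\mu_*$.
\end{theorem}

\Remarks

1. By (ii), $e^{tT}$ converges exponentially to $\Pi_g$ if and only if $\mu_*>0$. The best rate compatible with the prefactor $e^{\pi/2}$ lies between $\mu_*/4$ and $15\mu_*$, for every $L$, $N$ and $\ell$.

2. Suppose that {\bf A1} holds and $\{0\}\ne N(L)\subset\D$. Take for $h$ in \eqref{var} an eigenvector of $\Pi v_1\Pi$ in $N(L)$, with $k=e_1/\ell$ and $\ell\sigma$ the eigenvalue. This gives
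\[
\mu_*\le\min\{\lambda,\ b^2/(\lambda\ell^2)\},\qquad b=\|(1-\Pi)v_1\Pi\|.
\]
If $L$ is replaced by $L/\varepsilon$, both $\lambda$ and $m$ are divided by $\varepsilon$. So the rate in Theorem~\ref{th:T} has the optimal order $\min\{1/\varepsilon,\varepsilon/\ell^2\}$ for all Knudsen numbers and all sizes of the torus. In particular, no bound in terms of $\lambda$ alone, increasing with $\lambda$, is possible.

3. When $L$ is a compact perturbation of a multiplication operator, spectral pictures as in (i) go back to Vidav \cite{Vid} and Ukai \cite{Uk}. The quadratic form in \eqref{var} is familiar from the resolvent method of \cite{LQSY}. See \cite{EL} for the related link between relaxation times and singular value gaps.

\medskip

Our last result removes the restrictions on the geometry.

\begin{theorem}\label{th:dom}
Let $T$ be any realization of \eqref{eqF} in a bounded Lipschitz domain. Let $\Pi_g$ now be the orthogonal projection on the span $\mathcal E$ of the eigenvectors of $T$ with eigenvalue in $i\R$. In each of the following cases, $\mathcal E$ is finite dimensional, consists of local equilibria, and
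\[
\|e^{tT}(1-\Pi_g)\|\le Ce^{-\tau t}\qquad\text{for some }C,\tau>0 .
\]

{\rm(i)} {\bf A2} holds, $F=0$, and $\Pi_x$ does not depend on $x$. Then $\mathcal E=N(T)$, and the rate is given by \eqref{rate}.

{\rm(ii)} {\bf A2} holds, and $F\in L^\infty$ is arbitrary.

{\rm(iii)} The $L_x$ are uniformly bounded, and $T=T^0+L_x$ with $T^0$ a realization of the collisionless equation. Assumption {\bf A2} holds only for $x\in\overline{\mathcal O}$, where $\mathcal O\subset\Omega$ is a finite union of Lipschitz domains, and $T^0-{\bf 1}_{\mathcal O}$ generates an exponentially stable semi-group.
\end{theorem}

\Remarks

1. In the torus, (ii) gives exponential relaxation in $L^2$ without the smallness condition on the potential of \cite[Theorem 3.2]{MN}. When $T^0$ comes from a measure preserving flow, the last assumption in (iii) is the geometric control condition. Thus (iii) extends the qualitative conclusion of \cite{HL,DHHM} to several conservation laws, for bounded collision operators.

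2. The rate in (i) contains one constant of finite dimensional linear algebra that depends on the boundary condition. The rates in (ii) and (iii) are not explicit. We do not treat non-symmetric collision operators, unbounded domains or the non-linear problem.

\subsection{Outline of the article}

Theorem~\ref{th:T} is proved in Section~\ref{sec:T} and Theorem~\ref{th:opt} in Section~\ref{sec:opt}. Section~\ref{sec:gen} contains the Korn inequality and the proof of Theorem~\ref{th:dom}. Section~\ref{sec:phys} is devoted to examples.

\section{Proof of Theorem~\ref{th:T}}\label{sec:T}

\step1 We construct the generators.

\begin{lemma}\label{lem:exist}
Let $S\ge0$ be self-adjoint on a Hilbert space $H$, with form $\s$ and form domain $\Q$. Let $T^0$ be a dissipative operator with domain contained in $\Q$. Assume that the set $\D_0$ of $\psi\in D(T^0)$ with $\re\ip{T^0\psi}\psi=0$ is dense in $H$. Then $T^0-S$ has an extension $T$ generating a contraction semi-group, with $D(T)\subset\Q$ and
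\[
\re\ip{Th}h\le-\s(h),\qquad \ip{Th}\psi=-\s(h,\psi)-\ip h{T^0\psi}\quad(h\in D(T),\ \psi\in\D_0).
\]
\end{lemma}

\begin{proof}
The operator $\mathcal A=(1+S)^{-1}T^0$ is dissipative in $\Q$ for the scalar product $\ip\cdot\cdot_\Lambda=\ip\cdot\cdot+\s$. Extend its graph to a maximal dissipative linear relation $\overline{\mathcal A}$. Then $1-\overline{\mathcal A}$ is onto, by Phillips' argument \cite{Ph}. So for each $f\in H$ there is $h\in\Q$ such that $(h,u)\in\overline{\mathcal A}$, where $u=h-(1+S)^{-1}f$. We set $Th=h-f$.

The inequality $\re\ip uh_\Lambda\le0$ is the first claim. For $\psi\in\D_0$ we have $\re\ip{u+z\mathcal A\psi}{h+z\psi}_\Lambda\le0$ for all $z\in\mathbb C$. This forces $\ip u\psi_\Lambda+\ip h{\mathcal A\psi}_\Lambda=0$, which is the second claim. It also shows that $h$ determines $f$. Thus $T$ is a dissipative operator extending $T^0-S$, and $1-T$ is onto. The Lumer--Phillips theorem concludes the proof.
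\end{proof}

With $T^0=-ik\cdot v$ on $\D$ we obtain \eqref{real}. To obtain \eqref{realF}, take for $T^0$ the transport operator on functions of the form domain that satisfy the boundary condition.

\step2 The mixed term of \cite{Vi,MN} works because $[\omega\cdot\nabla_v,\omega\cdot v]=1$ for unit vectors $\omega$. We need this identity only approximately, and only on a finite dimensional space.

\begin{lemma}\label{lem:G}
Let $P$ be an orthogonal projection of finite rank on $L^2_v$, and let $\delta\in(0,1)$. There are bounded skew-adjoint operators $G_\omega$, linear in $\omega\in\R^N$, with values in the smooth functions supported in a fixed ball, such that
\[
-2\re\ip h{(\omega\cdot v)G_\omega h}\ge\|Ph\|^2-\delta\|h\|^2\qquad(h\in L^2_v,\ |\omega|=1).
\]
\end{lemma}

\begin{proof}
Let $\delta'=\delta/8$ and $D_v=-i\nabla_v$. Since $P$ has finite rank, we can choose $\chi\in C_c^\infty(\R^N;[0,1])$ and $R>0$ with
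\[
\|(1-\chi)P\|\le\delta',\qquad\|{\bf 1}_{|D_v|>R}\,P\|\le\delta'.
\]
Take $q\in C_c^\infty([0,\infty))$ with $q(r)=r$ on $[0,R]$, $0\le q\le2R$ and $-\delta'\le q'\le1$. Set $\vartheta(\eta)=q(|\eta|)/|\eta|\in[0,1]$ and
\[
G_\omega=\chi\,(\omega\cdot\nabla_v)\,\vartheta(D_v)\,\chi .
\]
This operator is skew-adjoint and smoothing, and $\|G_\omega\|\le2R$ for $|\omega|=1$. By Fourier transform, $[G_\omega,\omega\cdot v]=C:=\chi\,c(D_v)\chi$, where
\[
c(\eta)=\omega\cdot\nabla_\eta\big((\omega\cdot\eta)\vartheta(\eta)\big)=(1-y)\vartheta(\eta)+y\,q'(|\eta|),\qquad y=\frac{(\omega\cdot\eta)^2}{|\eta|^2}.
\]
Thus $-\delta'\le c\le1$, and $c=1$ for $|\eta|\le R$. The identity $\ip{Ch}h=-2\re\ip h{(\omega\cdot v)G_\omega h}$ holds for compactly supported $h$, hence for all $h$ by continuity.

We have $C\ge-\delta'$, and
\[
(C-1)P=\chi c(D_v)(\chi-1)P+\chi(c(D_v)-1)P+(\chi-1)P
\]
has norm at most $4\delta'$. With $h_1=Ph$ and $h_2=h-h_1$ we get
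\[
\ip{Ch}h\ge(1-4\delta')\|h_1\|^2-8\delta'\|h_1\|\|h_2\|-\delta'\|h_2\|^2\ge\|h_1\|^2-8\delta'\|h\|^2.\qedhere
\]
\end{proof}

\step3 We estimate one Fourier mode. Let $\mu>0$, and let $P$ be an orthogonal projection of finite rank such that
\begin{equation}\label{gap}
\s(h)\ge\mu\|h-Ph\|^2\qquad(h\in\Q).
\end{equation}
By {\bf A0} and the closed graph theorem, $G_\omega$ is bounded from $L^2_v$ to $\Q$. Hence
\begin{equation}\label{m}
m=\sup_{|\omega|=1,\ \|h\|=1}\big(\s(G_\omega h)+\mu\|G_\omega h\|^2\big)<\infty .
\end{equation}
For $k=|k|\omega\neq0$ and $\beta>0$ we define the Hermitian form
\[
\ip hg_k=\ip hg-\frac{2\beta}{|k|}\ip h{iG_\omega g}.
\]
It satisfies
\begin{equation}\label{equiv}
\big|\ip hh_k-\|h\|^2\big|\le\frac{2\beta}{|k|}\sqrt{\frac m\mu}\,\|h\|^2 .
\end{equation}

Let $h\in D(T_k)$. We may take $\psi=iG_\omega h\in\D$ in \eqref{real}, which gives
\[
\ip{T_kh}{iG_\omega h}=-\s(h,iG_\omega h)-|k|\ip h{(\omega\cdot v)G_\omega h}.
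\]
By Lemma~\ref{lem:G} we deduce
\[
\re\ip{T_kh}h_k\le-\s(h)+\frac{2\beta}{|k|}\sqrt{m\,\s(h)}\,\|h\|-\beta\|Ph\|^2+\beta\delta\|h\|^2 .
\]
Young's inequality yields, for any $\theta\in(0,1)$,
\begin{equation}\label{key}
\re\ip{T_kh}h_k\le-(1-\theta)\s(h)-\beta\|Ph\|^2+\beta\Big(\delta+\frac{\beta m}{\theta|k|^2}\Big)\|h\|^2 .
\end{equation}

\step4 We prove (i). Assume {\bf A1} and choose
\[
P=\Pi,\quad\mu=\lambda,\quad\delta=\tfrac14,\quad\theta=\tfrac12,\quad
\beta=3\tau=\min\Big\{\frac\lambda4,\frac1{8m\ell^2}\Big\}.
\]
Since $|k|\ge1/\ell$, the last bracket in \eqref{key} is at most $1/2$. Moreover $\frac14\s(h)+\beta\|\Pi h\|^2\ge\beta\|h\|^2$. Hence
\[
\re\ip{T_kh}h_k\le-\tfrac14\s(h)-\tfrac\beta2\|h\|^2 .
\]
The constant in \eqref{equiv} is at most $2\sqrt{\beta/\lambda}\sqrt{\beta m\ell^2}\le\epsilon:=8^{-1/2}$.

On the mode $k=0$ we keep the usual scalar product, for which
\[
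\ip{Lh}h\le-\tfrac14\s(h)-\tfrac{3\lambda}4\|h-\Pi h\|^2 .
\]
Summing over $k$ defines $\ip\cdot\cdot_*$ and proves \eqref{coer}. Gronwall's lemma gives the decay, because $\sqrt{(1+\epsilon)/(1-\epsilon)}\le3/2$ and $\beta/(2+2\epsilon)\ge\tau$.

Conversely, $e^{tT}$ acts as $e^{tL}$ on functions independent of $x$. By the spectral theorem, $e^{tL}$ converges in norm to an operator of finite rank only if {\bf A1} holds.

\step5 We prove (ii). By {\bf U} applied to $-k$, the space $(1-L+ik\cdot v)\D$ is dense in the dual $\Q'$. Also $\|\psi\|_\Lambda\le\|(1-L+ik\cdot v)\psi\|_{\Q'}$ for $\psi\in\D$. Given $h\in D(T_k)$, approximate $(1-T_k)h$ in $\Q'$ by elements $(1-L+ik\cdot v)\psi_j$. Then $\psi_j$ converges in $\Q$, and its limit is $h$ by {\bf U}. Thus
\begin{equation}\label{approx}
\psi_j\in\D,\qquad\psi_j\to h\ \text{ in }\Q,\qquad(L-ik\cdot v)\psi_j\to T_kh\ \text{ in }\Q'.
\end{equation}

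Let $B_n=n\tanh(k\cdot v/n)$. The operators $(1-L+iB_n)^{-1}$ are contractions from $\Q'$ to $\Q$, and $B_n\psi\to(k\cdot v)\psi$ in $L^2_v$ for $\psi\in\D$. By \eqref{approx}, they converge strongly to $(1-T_k)^{-1}$ on $L^2_v$. By the Trotter--Kato theorem, $e^{t(L-iB_n)}\to e^{tT_k}$ strongly, locally uniformly in $t$.

Multiplication by $B_n$ is bounded on $H^1_v$, and $|\nabla_vB_n|\le|k|$. Let $g(t)=e^{t(L-iB_n)}g_0$, with $g_0$ in the domain appearing in {\bf R}, and let $Y=\|\nabla_vg\|^2+A\|g\|^2$. Then
\[
\tfrac12Y'\le-a\|\nabla_vg\|^2+A\|g\|^2+|k|\,\|g\|\,\|\nabla_vg\|\le-\tau'Y+C_1(1+|k|^2)\|g\|^2,
\]
with $C_1=A(1+\tau')+1/(4(a-\tau'))$. We integrate in time, extend to $g_0\in H^1_v$ by density, let $n\to\infty$ and sum over $k$. For $h(t)=e^{tT}h_0$ we obtain
\begin{multline*}
\|\nabla_vh(t)\|^2\le e^{-2\tau't}\big(\|\nabla_vh_0\|^2+A\|h_0\|^2\big)\\
+2C_1\int_0^te^{-2\tau'(t-s)}\big(\|h(s)\|^2+\|\nabla_xh(s)\|^2\big)\ud s .
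\end{multline*}
So the orbits are bounded and weakly continuous in $H^1$, and the semi-group is strongly continuous there \cite[Theorem I.5.8]{EN}. Letting $t\to\infty$ shows that $\Pi_g$ is bounded on $H^1$. Since $\nabla_x$ commutes with $e^{tT}$, part (i) bounds the integral when $\Pi_gh_0=0$. This gives the decay in $H^1$.

Finally, let $c=\min\{1/4,3\tau/2\}$ and
\[
\|h\|_{\mathcal H^1}^2=\frac1c\Big(A+\frac a2+\frac1{2a}\Big)\big(\|h\|_*^2+\|\nabla_xh\|_*^2\big)+\|\nabla_vh\|^2 .
\]
We call $h$ regular if it is a finite Fourier sum whose coefficients $g$ lie in the domain appearing in {\bf R} and satisfy $vg\in H^1_v$. For such $h$,
\[
\re\ip{\nabla_vTh}{\nabla_vh}\le-\frac a2\|\nabla_vh\|_\Lambda^2+A\|h\|_\Lambda^2+\frac1{2a}\|\nabla_xh\|^2 .
\]
Combining this with \eqref{coer} for $h$ and $\nabla_xh$ concludes the proof.\qed

\section{Proof of Theorem~\ref{th:opt}}\label{sec:opt}

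\subsection{The asymptotic rate}

Fix $0<\mu<\less$ and $0<\delta\le1/8$. The spectral projection $P$ of $-L$ on $[0,\mu)$ has finite rank and satisfies \eqref{gap}. In Step 3 we choose
\[
\theta=\delta,\qquad\beta=(1-\delta)\mu,\qquad|k|\ge k_0:=\sqrt{\mu m}/\delta .
\]
Note that $k_0$ does not depend on $\ell$. Then \eqref{key} gives $\re\ip{T_kh}h_k\le-(1-\delta)(1-2\delta)\mu\|h\|^2$, and the constant in \eqref{equiv} is at most $2\delta$. Therefore
\begin{equation}\label{high}
\|e^{tT_k}\|\le(1+3\delta)\,e^{-(1-5\delta)\mu t}\qquad(k\neq0,\ |k|\ge k_0).
\end{equation}

Let $J$ act as $\mu P$ on the finitely many remaining modes, and as $0$ on the others. On these remaining modes $\re\ip{(T_k-\mu P)h}h\le-\mu\|h\|^2$. So $e^{t(T-J)}$ obeys the bound \eqref{high}. Since $J$ has finite rank, Duhamel's formula shows that $e^{tT}-e^{t(T-J)}$ is compact. Letting $\delta\to0$ and $\mu\to\less$, we find that the essential growth bound is at most $-\less$. The direct summand $e^{tL}$ has essential norm $e^{-\less t}$, so equality holds.

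We now use \cite[Corollary IV.2.11]{EN}. It states that the growth bound is the maximum of the essential growth bound and the spectral bound. It also states that any closed half-plane strictly to the right of the former contains only finitely many spectral values, each with a spectral projection of finite rank. Applied on the range of $1-\Pi_g$, this gives the description of the spectrum and the formula for $\tau_T$.

On the mode $k=0$ we have $\|e^{tL}(1-\Pi)\|=e^{-\lambda t}$. When $\ell\le1/k_0$, all the other modes obey \eqref{high}. Since $\lambda\le\less$, the remaining claims follow. For the last one, choose $3\delta\le\eta$ and $(1-5\delta)\mu\ge\lambda$.

\subsection{The variational formula}

For $k\ne0$ and $\sigma\in\R$ we write $B=k\cdot v-\sigma$ and $T'=T_k+i\sigma$.

\step1 Assume that \eqref{var} holds for some $\mu\le\lambda$. Let $h\in D(T_k)$ and $f=T'h$, so that $\s(h)\le\|f\|\|h\|$. With $\psi_j$ as in \eqref{approx},
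\[
\|B\psi_j\|_{-\mu}\le\s(\psi_j)^{1/2}+\|(L-iB)\psi_j\|_{-\mu}.
\]
The limit of the right-hand side is at most $\s(h)^{1/2}+\mu^{-1/2}\|f\|$. Passing to the limit in \eqref{var}, we get
\[
\mu\|h\|^2\le3\|f\|\|h\|+2\|f\|^2/\mu,
\]
and hence $\|f\|\ge\mu\|h\|/4$.

Wei's theorem \cite{Wei} states that if $Z$ generates a contraction semi-group on a Hilbert space, and $\|(Z+i\sigma)h\|\ge r\|h\|$ for all $h\in D(Z)$ and $\sigma\in\R$, then $\|e^{tZ}\|\le e^{\pi/2-rt}$. We apply it to each $T_k$, $k\ne0$. The mode $k=0$ decays at rate $\lambda\ge\mu$. This proves the first bound.

\step2 Assume that $\|e^{tT}(1-\Pi_g)\|\le Ce^{-\tau t}$. Then $C\ge1$ and $\tau\le\lambda$, so we may suppose $\mu_*<\lambda$. Let $\mu_*<\mu<\lambda$. There are $k,\sigma$ and $h\in\D$ such that
\[
E:=\s(h)+\|Bh\|^2_{-\mu}<\mu\|h\|^2 .
\]
Set $g=3\mu(3\mu-T')^{-1}h$ and $w=h-g$, so that $T'g=-3\mu w$. We apply \eqref{real} to $\ip{T'g}h$ and $\ip{T'g}g$. As $\ip h{Bh}$ is real, we obtain
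\[
-3\mu\|w\|^2=\re\ip{T'g}{h-g}\ge\s(w)-|\s(h,w)|-|\ip w{Bh}| .
\]
With $Y^2=\s(w)+\mu\|w\|^2$, this implies
\[
2\mu\|w\|^2+Y^2\le\sqrt{2E}\,Y\le E/2+Y^2 .
\]
Thus $\|w\|<\|h\|/2<\|g\|$, and so $\|T'g\|\le3\mu\|g\|$ with $g\ne0$. On the other hand, the Laplace transform of the semi-group gives $\|(T')^{-1}\|\le C/\tau$. Hence $\tau\le3C\mu$, and we let $\mu\to\mu_*$.\qed

\section{Some generalizations: proof of Theorem~\ref{th:dom}}\label{sec:gen}

\subsection{A Korn inequality for arbitrary collision invariants}

Let $\cN\subset L^2_v$ have an orthonormal basis $\varphi_1,\dots,\varphi_n$, and let $\Pi$ be the orthogonal projection on $\cN$. We write $z=(t,x)$ and $X=\partial_t+v\cdot\nabla_x$. For $h\in L^2_{z,v}$ and $\psi\in C_c^\infty(\R^N)$ we define the distribution
\[
X_\psi h=\partial_t\ip h\psi_{L^2_v}+\nabla_x\cdot\ip h{v\psi}_{L^2_v}.
\]
The next lemma shows that $Xu$ determines all derivatives of order $n$ of a local equilibrium $u$.

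\begin{lemma}\label{lem:det}
There are $\psi_{i\alpha\beta}\in C_c^\infty(\R^N)$ such that, for every $u=\sum_lu_l(z)\varphi_l(v)$,
\[
\partial_z^\alpha u_i=\sum_{|\beta|=n-1}\partial_z^\beta X_{\psi_{i\alpha\beta}}u\qquad(|\alpha|=n,\ 1\le i\le n).
\]
\end{lemma}

\begin{proof}
For $\xi=(\xi_0,\xi')\in\R^{1+N}$ let $p(\xi,v)=\xi_0+v\cdot\xi'$. For $V=(v_1,\dots,v_n)\in\R^{Nn}$ let $\Delta(V)=\det(\varphi_l(v_j))_{j,l}$. Since $\|\Delta\|^2=n!$, this function is non-zero on a set of positive measure. Its cofactor $\Delta_{ji}$ does not depend on $v_j$, and Cramer's rule reads
\begin{equation}\label{cramer}
\sum_j\Delta_{ji}(V)\,\varphi_l(v_j)=\delta_{il}\,\Delta(V).
\end{equation}

Write $\prod_jp(\xi,v_j)=\sum_{|\alpha|=n}q_\alpha(V)\xi^\alpha$. The forms $p(\cdot,v)$ span all linear forms, so these products span the homogeneous polynomials of degree $n$ in $\xi$. Hence the polynomials $q_\alpha$ are linearly independent. A non-zero polynomial vanishes only on a null set, so the functions $q_\alpha\Delta$ are linearly independent in $L^1_{\rm loc}$. We can therefore choose $\theta_\alpha\in C_c^\infty(\R^{Nn})$ with $\int\theta_\alpha q_{\alpha'}\Delta\ud V=\delta_{\alpha\alpha'}$.

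Define $\psi_{i\alpha\beta}$ by
\[
\sum_{|\beta|=n-1}\xi^\beta\,\overline{\psi_{i\alpha\beta}(v)}
=\sum_j\Big(\int\theta_\alpha\,\Delta_{ji}\prod_{j'\ne j}p(\xi,v_{j'})\ud v_{j'}\Big)\Big|_{v_j=v}.
\]
These functions are smooth and compactly supported, because $v_j$ enters only through $\theta_\alpha$. Multiply \eqref{cramer} by $\theta_\alpha\prod_{j'}p(\xi,v_{j'})$ and integrate in $V$. We get
\[
\sum_\beta\xi^\beta\int p(\xi,v)\varphi_l(v)\overline{\psi_{i\alpha\beta}(v)}\ud v=\delta_{il}\,\xi^\alpha .
\]
It remains to replace $\xi$ by $\nabla_z$, apply the result to $u_l$, and sum over $l$.
\end{proof}

The order $n$ cannot be lowered in general. For $N=1$ and $\cN=\mathrm{Span}\{v^je^{-v^2}:j<n\}$, the local equilibrium $(x-tv)^{n-1}e^{-v^2}$ solves $Xu=0$.

Let $\M$ be the finite dimensional space of $\cN$-valued polynomials $p$ in $z$, of degree less than $n$, such that $Xp=0$.

\begin{proposition}\label{prop:korn}
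There is a finite set $\Psi\subset C_c^\infty(\R^N)$, depending only on $\cN$, with the following property. For every bounded Lipschitz domain $U\subset\R^{1+N}$ there is $C=C(U,\cN)$ such that, for all $h\in L^2(U\times\R^N)$,
\[
\dist(h,\M)\le C\Big(\|h-\Pi h\|+\sum_{\psi\in\Psi}\|X_\psi h\|_{H^{-1}(U)}\Big).
\]
\end{proposition}

\begin{proof}
We use Ne\v cas' inequality \cite{Ne}: for each integer $j\ge0$ and each $f\in H^{-j}(U)$,
\[
\inf_{c\in\mathbb C}\|f-c\|_{H^{-j}(U)}\le C\|\nabla f\|_{H^{-j-1}(U)} .
\]
It is dual to the boundedness of Bogovskii's explicit right inverse of the divergence, from mean-zero functions in $H^j_0(U)$ to $H^{j+1}_0(U)$ \cite[Section III.3]{Ga}. We apply it to the derivatives of order $n-1,n-2,\dots,0$, subtracting a polynomial at each stage. This shows that any $f\in L^2(U)$ is within distance $C\|\nabla^nf\|_{H^{-n}}$ of a polynomial of degree less than $n$.

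Let $\Psi$ consist of the $\psi_{i\alpha\beta}$, together with finitely many test functions separating the points of the finite dimensional space $\cN+\sum_jv_j\cN$. Let $r$ be the bracket in the statement. We have
\begin{equation}\label{Xb}
\|X_\psi w\|_{H^{-1}}\le C_\psi\|w\|\qquad\text{for all }w\in L^2(U\times\R^N).
\end{equation}
Hence $\|X_\psi\Pi h\|_{H^{-1}}\le Cr$ for $\psi\in\Psi$. By Lemma~\ref{lem:det}, the derivatives of order $n$ of the coordinates of $\Pi h$ are bounded by $Cr$ in $H^{-n}$. So there is an $\cN$-valued polynomial $p$, of degree less than $n$, with $\|h-p\|\le Cr$.

On the finite dimensional space of such polynomials, the semi-norm $\sum_\Psi\|X_\psi p\|_{H^{-1}}$ vanishes exactly on $\M$. It therefore controls $\dist(p,\M)$. By \eqref{Xb} it is at most $Cr$, which concludes the proof.
\end{proof}

\subsection{Arbitrary boundary conditions}\label{ss:bc}

We prove (i), with $\cN=N(L_x)$ and $U=(0,1)\times\Omega$. The boundary condition enters only through its effect on $\M$.

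We call \emph{test} a triple $(g,g',\kappa)$, with $g,g'\in L^2(\Omega\times\R^N)$ and $\kappa\ge0$, such that
\[
|\ip{Th}g-\ip h{g'}|^2\le-\kappa\re\ip{Th}h\qquad(h\in D(T)).
\]
A finite family of tests $(g_j,g_j',\kappa_j)$ is \emph{separating} if every $p\in\M$ satisfying
\begin{equation}\label{sep}
\frac{\rm d}{{\rm d}t}\ip{p(t)}{g_j}=\ip{p(t)}{g_j'}\qquad\text{for all $t$ and $j$}
\end{equation}
is independent of $t$ and belongs to $N(T)$.

Separating families always exist. Indeed $(g,T^*g,0)$ is a test for each $g\in D(T^*)$. Since $\dim\M<\infty$, finitely many of these tests impose the same constraints on $\M$ as all of them. If $p$ satisfies these constraints, then $p(t)\in D(T)$ and $\partial_tp=Tp$. Thus $p$ is bounded for $t\ge0$, and being a polynomial it is constant in $t$.

Fix a separating family and let $m_\Psi=\max_{\psi\in\Psi}\sup_x\s_x(\psi)$. We claim that, on $N(T)^\perp$,
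\begin{equation}\label{rate}
\|e^{tT}\|\le\sqrt2\,e^{-t/(4K)},\qquad K=C_*\Big(1+\frac1\lambda+m_\Psi+\sum_j\kappa_j\Big),
\end{equation}
where $C_*\ge1$ depends only on $\Omega$, $\cN$ and the functions $g_j,g_j'$.

The space $N(T)^\perp$ is invariant, since $N(T)=N(T^*)$ for a contraction semi-group. Let $h_0\in D(T)\cap N(T)^\perp$, $h(t)=e^{tT}h_0$ and
\[
d=\|h_0\|^2-\|h(1)\|^2=-2\int_0^1\re\ip{Th}h\ud t\ge\int_0^1\s(h)\ud t .
\]
By \eqref{realF} we have $X_\psi h=-\s_x(h,\psi)$. So $\|X_\psi h\|_{L^2(U)}^2\le m_\Psi d$ for $\psi\in\Psi$, and $\|h-\Pi h\|^2\le d/\lambda$. Proposition~\ref{prop:korn} provides $p\in\M$ with
\[
\|h-p\|^2\le C(\lambda^{-1}+m_\Psi)\,d .
\]

Now consider the semi-norm
\[
\rho(w)=\sum_j\Big\|\frac{\rm d}{{\rm d}t}\ip w{g_j}-\ip w{g_j'}\Big\|_{H^{-1}(0,1)} .
\]
It is continuous on $L^2(U\times\R^N)$, and $\rho(h)^2\le Cd\sum_j\kappa_j$. Its kernel $\M_0$ in $\M$ is contained in $N(T)$. In finite dimension,
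\[
\dist(p,\M_0)\le C\rho(p)\le C(\rho(h)+\|h-p\|).
\]
Since $h$ is orthogonal to $\M_0$, we conclude that
\[
\|h(1)\|^2\le\int_0^1\|h(t)\|^2\ud t=\dist(h,\M_0)^2\le Kd .
\]
Hence $\|e^T\|^2\le K/(K+1)$ on $N(T)^\perp$, and \eqref{rate} follows by iteration. In particular $\mathcal E=N(T)$. The same application of Proposition~\ref{prop:korn} to a stationary solution shows that $N(T)\subset\M$.

\subsection{External forces and degenerate collisions}

We prove (ii) and (iii).

\step1 Let $\mathcal O\subset\Omega$ be a Lipschitz domain on whose closure {\bf A2} holds, and let $t_0>0$. Set $Z=e^{t_0T}$, $h(t)=e^{tT}h_0$ and $d=\|h_0\|^2-\|Zh_0\|^2$. We show that there is a compact operator $\mathcal K$, with values in a Hilbert space, such that
\begin{equation}\label{loc}
\|h\|_{L^2((0,t_0)\times\mathcal O\times\R^N)}\le C\sqrt d+\|\mathcal Kh_0\| .
\end{equation}
By density we may assume $h_0\in D(T)$.

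Let $U=(0,t_0)\times\mathcal O$ and $y\in\overline{\mathcal O}$. Let $C_y,\Psi_y,\M_y$ be given by Proposition~\ref{prop:korn} for $\cN=N(L_y)$. Choose a ball centred at $y$ such that $\|\Pi_x-\Pi_y\|\le1/(2C_y)$ for all $x\in\overline{\mathcal O}$ in this ball. Let $\eta=\eta(x)$ be a real smooth function supported in the ball, and let $w=\eta h$. Then
\[
\|w-\Pi_yw\|\le C\sqrt d+\frac{\|w\|}{2C_y},
\]
and by \eqref{realF},
\[
X_\psi w=-\eta\,\s_x(h,\psi)+\ip h{\eta F\cdot\nabla_v\psi+(v\cdot\nabla_x\eta)\psi}_{L^2_v}.
\]
The first term on the right is bounded by $C\sqrt d$ in $L^2(U)$. The second is a bounded linear function of $h_0$ with values in $L^2(U)$, hence a compact one with values in $H^{-1}(U)$. The orthogonal projection of $w$ on $\M_y$ is an operator of finite rank applied to $h_0$.

We apply Proposition~\ref{prop:korn} to $w$ and absorb $\|w\|/2$ in the left-hand side. This gives \eqref{loc} for $\eta h$. A finite partition of unity on $\overline{\mathcal O}$ gives \eqref{loc} for $h$. The estimate extends to finite unions of Lipschitz domains.

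\step2 We claim that, for a suitable $t_0$ and a compact operator $\mathcal K$,
\begin{equation}\label{qc}
\|Zh_0\|\le\tfrac12\|h_0\|+C\big(\|h_0\|^2-\|Zh_0\|^2\big)^{1/2}+\|\mathcal Kh_0\| .
\end{equation}
In case (ii), take $\mathcal O=\Omega$ and $t_0=1$ in \eqref{loc}, and use that $\|h(t)\|$ is non-increasing.

In case (iii), choose $t_0$ with $\|e^{t_0(T^0-{\bf 1}_{\mathcal O})}\|\le1/2$. Duhamel's formula gives
\[
\|Zh_0\|\le\tfrac12\|h_0\|+\int_0^{t_0}\big(\|{\bf 1}_{\mathcal O}h\|+\|L_xh\|\big)\ud t .
\]
We conclude by \eqref{loc} and the bound $\|L_xh\|^2\le(\sup_x\|L_x\|)\,\s(h)$.

\step3 Choose an orthogonal projection $P$ of finite rank with $\|\mathcal K(1-P)\|\le1/4$. For a unit vector $h_0\in N(P)$, the number $s=\|Zh_0\|$ satisfies $s\le3/4+C\sqrt{1-s^2}$. This keeps $s$ uniformly away from $1$. Thus $\|Z-ZP\|<1$, and the semi-group is quasi-compact.

By \cite[Theorem V.3.7]{EN}, a quasi-compact semi-group has finitely many spectral values in $\{\re z\ge0\}$, all of them eigenvalues of finite multiplicity, and it is exponentially stable if there are none. In particular $\dim\mathcal E<\infty$. For a contraction semi-group, an eigenvector of $T$ with imaginary eigenvalue is also an eigenvector of $T^*$. So $\mathcal E^\perp$ is invariant, and the restricted semi-group is exponentially stable. Finally \eqref{realF} gives $\s=0$ on $\mathcal E$, so its elements are local equilibria.\qed

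\section{Proof of the general assumptions for physical models}\label{sec:phys}

\subsection{The Boltzmann, Landau and Fokker--Planck operators}

Assumption {\bf U} holds whenever the multiplications by $\chi_n=\chi(\cdot/n)$, $n\ge1$, are uniformly bounded on $\Q$, for some real $\chi\in C_c^\infty$ equal to $1$ near the origin. Indeed, take $\psi=\chi_nh$ in {\bf U}. The real part of the identity is
\[
\ip h{\chi_nh}+\re\s(h,\chi_nh)=0 .
\]
Since $\chi_nh\rightharpoonup h$ in $\Q$, we get $\|h\|_\Lambda=0$.

This criterion and {\bf A0} hold for all bounded $L$. They also hold for the linearized cutoff Boltzmann operator with hard potentials, whose norm $\Lambda$ is a weighted $L^2$ norm. They hold for the Fokker--Planck operator and for the Landau operator with $-2\le\gamma\le1$. In these two cases $\Lambda$ is a weighted $H^1$ norm, in which the weight on the gradient is dominated by the weight on the function. For these norms and for the spectral gaps, see \cite[Section 5]{MN}.

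\subsection{Relaxation operators}\label{ss:relax}

Let $\Pi$ be any orthogonal projection of finite rank and let $L=\Pi-1$. Then {\bf A0}, {\bf A1} and {\bf U} hold, with $\lambda=\less=1$. So Theorems~\ref{th:T}(i), \ref{th:opt} and \ref{th:dom}(i)--(ii) apply, even if the collision invariants are discontinuous and have no moments. Since $e^{tL}=e^{-t}+(1-e^{-t})\Pi$, the space $H^1_v$ is not preserved when $N(L)\not\subset H^1_v$.

The semi-classical models of \cite[Section 5.2]{MN} have the form $Lh=\kappa^{-1}\ip hMM-\nu h$. Here $M^2$ is the normalized Maxwellian, $\nu$ is continuous, bounded and bounded away from zero, and $N(L)$ is spanned by a positive function $\varphi$. Choose $c$ with $\ip{h-c\varphi}M=0$. Then
\[
\s(h)=\s(h-c\varphi)=\int\nu\,|h-c\varphi|^2\ud v\ge(\inf\nu)\,\|h-\Pi h\|^2 .
\]
With Weyl's theorem this gives $\lambda=\less=\inf\nu$. The rate in Theorem~\ref{th:T} is therefore explicit for bosons as well, a case left non-constructive in \cite{MN}.

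\subsection{Specular reflection in a Lipschitz domain}

Let $N\ge2$, $F=0$ and $\cN=\mathrm{Span}\{M,v_1M,\dots,v_NM,|v|^2M\}$. Let $\mathbf n$ be the outer normal to $\Omega$. Denote by $\mathcal E_0$ the space of functions $(a+b(x)\cdot v+c|v|^2)M$, where $a,c$ are constants and $b$ is an infinitesimal rigid motion with $b\cdot\mathbf n=0$ almost everywhere on $\partial\Omega$.

The elements of $\mathcal E_0$, and the functions $\phi(x)M$ with $\phi$ a polynomial, satisfy the specular reflection law. So for the realization given by Lemma~\ref{lem:exist}, we have $\mathcal E_0\subset N(T)$, and $(\phi M,(v\cdot\nabla\phi)M,0)$ is a test. We check that finitely many of these tests, depending only on $\Omega$, form a separating family.

For $p=(a+b\cdot v+c|v|^2)M\in\M$, the equation $Xp=0$ reads
\[
\nabla c=0,\qquad\partial_tc\ \mathrm{Id}+\nabla^{\rm sym}b=0,\qquad\partial_tb+\nabla a=0,\qquad\partial_ta=0 .
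\]
Together with the local conservation of mass, \eqref{sep} says that $\int_{\partial\Omega}\bar\phi\,b\cdot\mathbf n=0$. As $\dim\M<\infty$, finitely many polynomials $\phi$ force $b\cdot\mathbf n=0$. Then $\int_\Omega\operatorname{div}b=0$, so $c$ is constant and $b$ is rigid. Next,
\[
\int_\Omega|\nabla a|^2=-\int_\Omega\partial_tb\cdot\nabla\bar a=0 .
\]
So $a$ is constant, $b$ does not depend on $t$, and $p\in\mathcal E_0$.

It follows that $N(T)=\mathcal E_0$. Moreover \eqref{rate} holds with $\kappa_j=0$ and with $C_*$ depending only on $\Omega$. For the collision operator $L/\varepsilon$ we obtain
\[
\|e^{tT}(1-\Pi_g)\|\le\sqrt2\,\exp\Big(-\frac t{4C_*(1+\varepsilon/\lambda+m_\Psi/\varepsilon)}\Big)\qquad\text{for all }\varepsilon>0 .
\]
This extends the specular case of \cite{BCMT}, including its uniformity in the Knudsen number, from $W^{3,\infty}$ domains to Lipschitz domains, and in particular to polyhedra.

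\begin{thebibliography}{99}

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE 17 (2024).

\bibitem{BCMT} A.~Bernou, K.~Carrapatoso, S.~Mischler, I.~Tristani, \emph{Hypocoercivity for kinetic linear equations in bounded domains with general Maxwell boundary condition}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 40 (2023).

\bibitem{CDHMMS} K.~Carrapatoso, J.~Dolbeault, F.~H\'erau, S.~Mischler, C.~Mouhot, C.~Schmeiser, \emph{Special macroscopic modes and hypocoercivity}, arXiv:2105.04855.

\bibitem{DHHM} H.~Dietert, F.~H\'erau, H.~Hutridurga, C.~Mouhot, \emph{Quantitative geometric control in linear kinetic theory}, arXiv:2209.09340.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot, C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015).

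\bibitem{Du} R.~Duan, \emph{Hypocoercivity of linear degenerately dissipative kinetic equations}, Nonlinearity 24 (2011).

\bibitem{EL} A.~Eberle, F.~L\"orler, \emph{Relaxation times of non-reversible Markov processes}, arXiv:2607.10801.

\bibitem{EN} K.-J.~Engel, R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{Ga} G.~P.~Galdi, \emph{An introduction to the mathematical theory of the Navier--Stokes equations}, 2nd ed., Springer, 2011.

\bibitem{Guo} Y.~Guo, \emph{Decay and continuity of the Boltzmann equation in bounded domains}, Arch. Ration. Mech. Anal. 197 (2010).

\bibitem{HL} D.~Han-Kwan, M.~L\'eautaud, \emph{Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium}, Ann. PDE 1 (2015).

\bibitem{He} F.~H\'erau, \emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. 46 (2006).

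\bibitem{Ka} S.~Kawashima, \emph{The Boltzmann equation and thirteen moments}, Japan J. Appl. Math. 7 (1990).

\bibitem{Kim} C.~Kim, \emph{Boltzmann equation with a large potential in a periodic box}, Comm. Partial Differential Equations 39 (2014).

\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer, H.-T.~Yau, \emph{Superdiffusivity of asymmetric exclusion process in dimensions one and two}, Comm. Math. Phys. 244 (2004).

\bibitem{MN} C.~Mouhot, L.~Neumann, \emph{Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus}, Nonlinearity 19 (2006); arXiv:math/0607530.

\bibitem{Mo} E.~Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. 78 (1981).

\bibitem{Ne} J.~Ne\v cas, \emph{Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives}, Presses de l'Universit\'e de Montr\'eal, 1966.

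\bibitem{Ph} R.~S.~Phillips, \emph{Dissipative operators and hyperbolic systems of partial differential equations}, Trans. Amer. Math. Soc. 90 (1959).

\bibitem{RG} M.~Roschkowski, H.~Gernandt, \emph{A toolbox for quantitative rate comparisons of the long- and short-time decay of degenerately dissipative systems}, arXiv:2612.15865.

\bibitem{Sm} K.~T.~Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970).

\bibitem{Uk} S.~Ukai, \emph{On the existence of global solutions of mixed problem for non-linear Boltzmann equation}, Proc. Japan Acad. 50 (1974).

\bibitem{Vid} I.~Vidav, \emph{Spectra of perturbed semigroups with applications to transport theory}, J. Math. Anal. Appl. 30 (1970).

\bibitem{Vi} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009).

\bibitem{Wei} D.~Wei, \emph{Diffusion and mixing in fluid flow via the resolvent estimate}, Sci. China Math. 64 (2021).

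\end{thebibliography}

\end{document}
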